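\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,bm}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords---}} #1}

\title{A square root proof of the multigraded strong Lefschetz property\\ for balanced spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oba proved the multigraded strong Lefschetz property, in characteristics $0$ and $2$, for $\bm{a}$-balanced homology spheres over $\F_2$.
We give a short proof of this theorem, with explicit Lefschetz elements.
Besides Poincar\'e duality it uses a single operation, the termwise square root of a polynomial over $\F_2$.
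It needs neither the evaluation map nor any differential operator.
With one color, it proves the hard Lefschetz theorem for simplicial spheres.
\end{abstract}
\keywords{Lefschetz property, Stanley-Reisner ring, balanced complex, anisotropy, Frobenius splitting}

\section{Introduction}
Many inequalities among the face numbers of spheres come from Lefschetz theorems.
Stanley~\cite{Sta80} obtained the hard Lefschetz theorem for the Stanley-Reisner ring of the boundary of a simplicial polytope.
Its extension to spheres is due to Adiprasito~\cite{Adi} and to Papadakis and Petrotou~\cite{PP} (see also~\cite{APP,KX}).
For balanced polytopes, Juhnke-Kubitzke and Murai~\cite{JM} found stronger inequalities.
Oba~\cite{Oba} unified the two settings in a theorem on colored spheres, and our purpose is to simplify its proof.

Let $\bm{a}=(a_1,\ldots,a_m)$ be a vector of positive integers with sum $d$.
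Following Stanley~\cite{Sta79}, a $(d-1)$-dimensional simplicial complex $\Delta$ with a vertex coloring $\kappa$ in colors $1,\ldots,m$ is \emph{$\bm{a}$-balanced} if no face has more than $a_j$ vertices of color $j$, for any $j$.
The colors give an $\N^m$-grading of the Stanley-Reisner ring.
Its \emph{generic $\N^m$-graded Artinian reduction} is the quotient by linear forms $\Theta=(\theta_1,\ldots,\theta_d)$ with indeterminate coefficients, $a_j$ of which are supported on the vertices of color $j$ (see Section~\ref{sec:root}).
We write $\bm{\ell}^{\bm{c}}=\ell_1^{c_1}\cdots\ell_m^{c_m}$ and compare vectors coordinatewise.

\begin{theorem}[{\cite[Theorem 1.1]{Oba}}]\label{thm:main}
Suppose that $(\Delta,\kappa)$ is an $\bm{a}$-balanced homology sphere over $\F_2$ and that the field $\Bbbk$ has characteristic $0$ or $2$.
In the generic $\N^m$-graded Artinian reduction $A$ of $\Bbbk[\Delta]$, put $\ell_j=\sum_{\kappa(v)=j}x_v$.
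Then
\[
\times\bm{\ell}^{\bm{a}-2\bm{b}}:A_{\bm{b}}\rightarrow A_{\bm{a}-\bm{b}}
\]
is bijective for every $\bm{b}\in\N^m$ with $2\bm{b}\leq\bm{a}$.
That is, $A$ has the \emph{multigraded strong Lefschetz property}, with Lefschetz elements $\ell_1,\ldots,\ell_m$.
\end{theorem}

\noindent
Its numerical consequence concerns the flag $h$-numbers.

\begin{corollary}[{\cite[Theorem 1.2]{Oba}}]\label{cor:flag}
If $(\Delta,\kappa)$ is as above and $\bm{0}\leq\bm{b}\leq\bm{c}\leq\bm{a}-\bm{b}$, then $h_{\bm{b}}\leq h_{\bm{c}}$.
\end{corollary}

Oba's proof follows the anisotropy method of~\cite{PP}, in which one shows that certain squares do not vanish in characteristic $2$.
It rests on Lee's formula~\cite{Lee} for the evaluation map of $A$ and on the identity of Karu and Xiao~\cite[Theorem 4.1]{KX} for the derivatives of that map, which is then specialized to colored parameters.
Other proofs for $m=1$ use Parseval--Rayleigh identities for the evaluation map~\cite{Katz,AKOPP}; for these identities see also~\cite{APPS,KLS,Poc}.

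The simplest earlier argument that we know, and the closest to ours, is that of Hibi and Miyashita~\cite[Lemma 3.3]{HM}, which already avoids the evaluation map.
It starts from a relation $qg^2\in(\Theta)$, where $q$ has further indeterminates as coefficients.
The relation is multiplied by $\theta_1\cdots\theta_d$ and differentiated $d+1$ times.
The resulting relations are combined, and a Frobenius splitting, extended over the field of rational functions, is applied.
That lemma concerns uncolored parameters, so it does not contain Theorem~\ref{thm:main}, although its method can be adapted.

We take from~\cite{HM} the multiplication by $\theta_1\cdots\theta_d$ and the use of a splitting.
Our contribution is that the differentiation can be dropped.
If the coefficients of $\Theta$ are treated as variables on the same footing as the $x_v$, then the terms of $\theta_1\cdots\theta_d\prod_{j\in S}\ell_j$ are told apart by the parities of their exponents, for any set $S$ of colors.
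After multiplication by a monomial, a termwise square root therefore picks out any one of them (Lemma~\ref{lem:root}).
This makes two more steps unnecessary.
The square root is taken on polynomials only, so it need not be extended to rational functions.
And the $\ell_j$ have all coefficients equal to $1$, so no further indeterminates have to be adjoined and later specialized.

The only results we quote for Theorem~\ref{thm:main} are two textbook facts, stated in Section~\ref{sec:prelim}.
Section~\ref{sec:root} contains the square root formula.
We prove the theorem over $\F_2$ in Section~\ref{sec:proof} and pass to the other fields in Section~\ref{sec:transfer}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Simplicial complex}
Let $(\Delta,\kappa)$ be a finite $\bm{a}$-balanced complex, and let $V_j$ be its set of vertices of color $j$.
We put $[m]=\{1,\ldots,m\}$ and $|\bm{b}|=b_1+\cdots+b_m$, so that $d=|\bm{a}|$.
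The unit vectors of $\N^m$ are $\bm{e}_1,\ldots,\bm{e}_m$, and $\bm{e}_S=\sum_{j\in S}\bm{e}_j$ for $S\subseteq[m]$.
The \emph{flag $h$-numbers} are given by
\[
\sum_{\bm{b}}h_{\bm{b}}\bm{t}^{\bm{b}}
=\sum_{\tau\in\Delta}\prod_{j=1}^m t_j^{|\tau\cap V_j|}(1-t_j)^{a_j-|\tau\cap V_j|}.
\]
We call $\Delta$ a \emph{homology sphere} over a field $K$ if the link of each face $\tau$, including the empty face, has the same reduced Betti numbers over $K$ as a sphere of dimension $d-|\tau|-1$.
Extending $K$ does not affect this condition.

\subsection{Stanley-Reisner ring}
Take a variable $x_v$ for each vertex, and let $I_\Delta$ be the ideal generated by the products $x_\tau=\prod_{v\in\tau}x_v$ over the nonfaces $\tau$.
The \emph{Stanley-Reisner ring} $K[\Delta]=K[\bm{x}]/I_\Delta$ has as a basis the monomials whose support is a face.
It is $\N^m$-graded by $\deg x_v=\bm{e}_{\kappa(v)}$.
An integer subscript refers to total degree.

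\begin{theorem}\label{thm:classical}
Let $\Delta$ have dimension $d-1$, let $\Theta$ be a sequence of $d$ linear forms in $K[\Delta]$, and put $A=K[\Delta]/(\Theta)$.
Assume that, for each face $\tau$, the columns indexed by $\tau$ in the coefficient matrix of $\Theta$ are linearly independent.
\begin{itemize}
\item[(i)] \cite[Lemma III.2.4]{Sta96} The sequence $\Theta$ is a system of parameters, and the monomials $x_\tau$ with $\tau\in\Delta$ span $A$.
\item[(ii)] \cite[Theorem II.5.1]{Sta96} If $\Delta$ is a homology sphere over $K$, then $A$ is Gorenstein with socle degree $d$.
In other words, $\dim A_d=1$ and the product $A_i\times A_{d-i}\rightarrow A_d$ is a perfect pairing for $0\leq i\leq d$.
\end{itemize}
\end{theorem}

\section{Generic $\N^m$-graded Artinian reduction and square root formula}\label{sec:root}
\subsection{Generic $\N^m$-graded Artinian reduction}
Split $[d]$ into sets $\mathcal{I}_1,\ldots,\mathcal{I}_m$ of sizes $a_1,\ldots,a_m$.
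For $j\in[m]$ and $k\in\mathcal{I}_j$, put
\[
\theta_k=\sum_{v\in V_j}p_{k,v}x_v,\qquad \ell_j=\sum_{v\in V_j}x_v,
\]
where $\bm{p}=(p_{k,v})$ is a family of independent indeterminates.
The generic $\N^m$-graded Artinian reduction of $\Bbbk[\Delta]$ is the $\Bbbk(\bm{p})$-algebra $A=\Bbbk(\bm{p})[\Delta]/(\Theta)$.
Poincar\'e duality for $A$ respects the colors, as is well known.

\begin{lemma}\label{lem:duality}
If $(\Delta,\kappa)$ is an $\bm{a}$-balanced homology sphere over $\Bbbk$, then the product $A_{\bm{b}}\times A_{\bm{a}-\bm{b}}\rightarrow A_{\bm{a}}\cong\Bbbk(\bm{p})$ is a perfect pairing for $\bm{0}\leq\bm{b}\leq\bm{a}$.
\end{lemma}
\begin{proof}
The columns indexed by a face $\tau$ form a block diagonal matrix.
Its $j$-th block has $a_j$ rows, at most $a_j$ columns, and distinct indeterminates as entries.
So the columns are independent and Theorem~\ref{thm:classical} applies.
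By (i), $A_{\bm{c}}=0$ unless $\bm{c}\leq\bm{a}$, and hence $A_d=A_{\bm{a}}$.
The perfect pairing in (ii) is therefore the direct sum of the pairings $A_{\bm{b}}\times A_{\bm{a}-\bm{b}}\rightarrow A_{\bm{a}}$ with $|\bm{b}|=i$, and each of these is perfect.
\end{proof}

\subsection{Square root formula over $\F_2$}
For $f\in\F_2[\bm{p},\bm{x}]$, define $\sqrt{f}$ by deleting each monomial of $f$ in which some $p_{k,v}$ or $x_v$ has an odd exponent, and halving all exponents in the remaining monomials.
This additive map is the standard Frobenius splitting of a polynomial ring (see~\cite{BK} and~\cite[Example 3.2]{HM}).
It satisfies
\begin{equation}\label{eq:linear}
\sqrt{g^2f}=g\sqrt{f}.
\end{equation}
Indeed, this is clear for monomials, and both sides are additive in $f$ and, in characteristic $2$, also in $g$.
A monomial involves the same variables as its square, so the map preserves $I_\Delta$.
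Thus the square root is defined, and \eqref{eq:linear} holds, on the subring
\[
P=\F_2[\bm{p},\bm{x}]/I_\Delta\ \subseteq\ \F_2(\bm{p})[\Delta].
\]

\begin{lemma}\label{lem:root}
Let $S\subseteq[m]$, and let $u$ be a monomial in $\bm{x}$ with $2\deg u\geq\bm{a}+\bm{e}_S$.
Then there are monomials $\pi$ in $\bm{p}$ and $y$ in $\bm{x}$ such that
\[
\sqrt{\pi y\,\theta_1\cdots\theta_d\,\bm{\ell}^{\bm{e}_S}}=\pi u.
\]
\end{lemma}
\begin{proof}
We compute in $\F_2[\bm{p},\bm{x}]$.
By the assumption on the degree, we can write
\[
u^2=y\prod_{k\in[d]}x_{v_k}\prod_{j\in S}x_{w_j},
\]
where $y$ is a monomial, $x_{v_k}$ occurs in $\theta_k$, and $x_{w_j}$ occurs in $\ell_j$.
Put $\pi=\prod_k p_{k,v_k}$.
The expansion of $\pi y\,\theta_1\cdots\theta_d\,\bm{\ell}^{\bm{e}_S}$ has one term
\[
y\prod_{k\in[d]}p_{k,v_k}\,p_{k,v'_k}\,x_{v'_k}\prod_{j\in S}x_{w'_j}
\]
for each choice of variables $x_{v'_k}$ from $\theta_k$ and $x_{w'_j}$ from $\ell_j$.
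Suppose that this term is a square.
The exponent of $p_{k,v_k}$ is even, so $v'_k=v_k$ for all $k$.
The term then equals $(\pi u)^2\prod_{j\in S}x_{w'_j}/x_{w_j}$.
Different factors of this product involve different colors, so $w'_j=w_j$ for all $j\in S$.
Hence exactly one term is a square, namely $(\pi u)^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} over $\F_2$ via anisotropy}\label{sec:proof}
In this section $\Bbbk=\F_2$, and $(\Delta,\kappa)$ is an $\bm{a}$-balanced homology sphere over $\F_2$.
We prove the following anisotropy statement.
The halving of $\bm{c}$ in its proof, like the factorization of $u^2$ above, is as in~\cite[Section 5]{Oba}.

\begin{theorem}\label{thm:anis}
Let $\bm{b},\bm{c}\in\N^m$ satisfy $2\bm{b}+\bm{c}\leq\bm{a}$.
Then $g^2\bm{\ell}^{\bm{c}}\neq0$ for every nonzero $g\in A_{\bm{b}}$.
\end{theorem}
\begin{proof}
We use induction on $|\bm{c}|$.
Write $\bm{c}=2\bm{c}'+\bm{e}_S$ and put $z=g\bm{\ell}^{\bm{c}'}$, so that $g^2\bm{\ell}^{\bm{c}}=z^2\bm{\ell}^{\bm{e}_S}$.
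We have $z\neq0$: either $\bm{c}'=\bm{0}$ and $z=g$, or $|\bm{c}'|<|\bm{c}|$ and $gz\neq0$ by induction.
By Lemma~\ref{lem:duality}, $uz\neq0$ for some monomial $u$ of degree $\bm{a}-\bm{b}-\bm{c}'$.
Since $2\bm{b}+\bm{c}\leq\bm{a}$, we have $2\deg u\geq\bm{a}+\bm{e}_S$.
Take $\pi$ and $y$ as in Lemma~\ref{lem:root}.

Suppose that $z^2\bm{\ell}^{\bm{e}_S}=0$ in $A$.
Lifting $z$ to $\F_2(\bm{p})[\Delta]$, we obtain a relation
\[
z^2\bm{\ell}^{\bm{e}_S}=\theta_1f_1+\cdots+\theta_df_d.
\]
We may assume that $z,f_1,\ldots,f_d\in P$, after multiplying $z$ by a common denominator $\lambda\in\F_2[\bm{p}]\setminus\{0\}$ of these elements and each $f_k$ by $\lambda^2$.
Multiply the relation by $\pi y\,\theta_1\cdots\theta_d$ and take square roots.
The left side has the factor $z^2$, and the $k$-th summand on the right has the factor $\theta_k^2$.
So \eqref{eq:linear} and Lemma~\ref{lem:root} give
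\[
\pi uz=\sum_{k=1}^d\theta_k\sqrt{\pi y f_k\textstyle\prod_{i\neq k}\theta_i}\ \in(\Theta).
\]
As $\pi$ is a nonzero scalar, $uz=0$ in $A$, contrary to the choice of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Bbbk=\F_2$]
If $g\in A_{\bm{b}}$ and $g\bm{\ell}^{\bm{a}-2\bm{b}}=0$, then $g^2\bm{\ell}^{\bm{a}-2\bm{b}}=0$, so $g=0$ by Theorem~\ref{thm:anis}.
The map is thus injective, and its source and target have equal dimension by Lemma~\ref{lem:duality}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flag}]
Since $2\bm{b}+(\bm{c}-\bm{b})\leq\bm{a}$, Theorem~\ref{thm:anis} shows that multiplication by $\bm{\ell}^{\bm{c}-\bm{b}}$ embeds $A_{\bm{b}}$ in $A_{\bm{c}}$.
For an $\bm{a}$-balanced Cohen-Macaulay complex, and so for $\Delta$, these spaces have dimensions $h_{\bm{b}}$ and $h_{\bm{c}}$~\cite{Sta79}.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:anis}, the topology of $\Delta$ served only to find $u$.
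Such a monomial exists whenever the socle of $A$ is $A_{\bm{a}}$, because every nonzero homogeneous element has a nonzero monomial multiple in the socle.
This is the case for doubly Cohen-Macaulay complexes over $\F_2$~\cite[Section III.3]{Sta96}.
Theorem~\ref{thm:anis} and Corollary~\ref{cor:flag} therefore hold for them with the same proofs, which recovers~\cite[Theorem 1.4]{Oba}.
\end{remark}

\section{From $\F_2$ to characteristics $0$ and $2$}\label{sec:transfer}
Let $\Bbbk$ be any field of characteristic $0$ or $2$.
We finish with the usual comparison of minors (compare~\cite{APPS} and~\cite[Section 6]{Oba}).
Applying it to surjectivity spares us the choice of a basis of $A$.
A polynomial in $\mathbb{Z}[\bm{p}]$ with an odd coefficient is nonzero in $\Bbbk[\bm{p}]$.
Hence every matrix $M$ over $\mathbb{Z}[\bm{p}]$ satisfies
\begin{equation}\label{eq:rank}
\operatorname{rank}_{\Bbbk(\bm{p})}M\geq\operatorname{rank}_{\F_2(\bm{p})}M.
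\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:rank} for boundary matrices, the reduced Betti numbers of each link over $\Bbbk$ are at most those over $\F_2$.
The latter are all $0$ except for a single $1$, and the Euler characteristic does not depend on the field, so equality holds.
Thus $\Delta$ is a homology sphere over $\Bbbk$, and $\dim A_{\bm{b}}=\dim A_{\bm{a}-\bm{b}}$ by Lemma~\ref{lem:duality}.

It remains to show that $\times\bm{\ell}^{\bm{a}-2\bm{b}}:A_{\bm{b}}\rightarrow A_{\bm{a}-\bm{b}}$ is surjective.
With $R=\Bbbk(\bm{p})[\Delta]$, this is equivalent to the surjectivity of
\[
R_{\bm{b}}\oplus\bigoplus_{k=1}^dR_{\bm{a}-\bm{b}-\deg\theta_k}\rightarrow R_{\bm{a}-\bm{b}},
\qquad
(g,f_1,\ldots,f_d)\mapsto\bm{\ell}^{\bm{a}-2\bm{b}}g+\sum_{k=1}^d\theta_kf_k.
\]
In the monomial bases, this map is given by a matrix over $\mathbb{Z}[\bm{p}]$ that does not depend on $\Bbbk$.
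By Section~\ref{sec:proof} the matrix has full row rank over $\F_2(\bm{p})$, and by \eqref{eq:rank} it has full row rank over $\Bbbk(\bm{p})$.
\end{proof}

\end{document}
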